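\documentclass{amsart}
\usepackage{amssymb}

\title[Uniformly free sequences]{Uniformly free sequences of deterministic unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Loss}{{\mathrm{Loss}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}

\begin{document}

\begin{abstract}
A large Haar unitary matrix is nearly free from all diagonal matrices simultaneously, including those chosen after the unitary has been seen. We construct, in deterministic polynomial time, matrices with the same property. They can be made real and very sparse, or nearly flat, or free from all matrices of any prescribed bandwidth $o(N)$. In particular, every submatrix of proportional size obeys Wachter's law, and we obtain explicit samplers attaining the minimax bound that Chen, Goldsmith and Eldar attained with Gaussian matrices. Everything follows from one trace estimate for a product of Hadamard blocks and permutations. The estimate allows operator coefficients of any dimension.
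\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be an $N$-by-$N$ Haar unitary matrix. By Voiculescu's theorem \cite{Voi}, $U$ is asymptotically free from bounded deterministic diagonal matrices. One consequence is that a submatrix of $U$ with $\alpha N$ rows and $\beta N$ columns has its singular values distributed according to Wachter's law, also called the MANOVA law \cite{Wac,Col}. Concentration of measure improves this considerably. Deviations have probability $e^{-cN^2}$ and there are only $4^N$ submatrices, so a typical $U$ obeys the law in \emph{all} of its submatrices. Can one write down a matrix that does this?

The Fourier matrix does not. If $4$ divides $N$, its even rows and even columns form a submatrix with no singular values other than $0$ and $1$. We show that the answer is nevertheless yes. For example, there is an explicit $N$-by-$N$ orthogonal matrix, with $O(\log\log N)$ nonzero entries per row, all of whose submatrices of proportional size obey Wachter's law as $N\to\infty$. (See Theorem \ref{Theorem:Sparse} and Corollary \ref{Corollary:Wachter}.)

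Much is known when the unitary matrix is structured and the diagonal matrices are \emph{random}. Tulino, Caire, Shamai and Verd\'u \cite{TCSV} and Farrell \cite{Far} treated the Fourier matrix. Anderson and Farrell \cite{AF} treated all Hadamard matrices. Haikin, Zamir and Gavish \cite{HZG} observed Wachter's law in random subsets of many deterministic frames, and proofs were given in \cite{MMP,Kun}. These results concern most subsets. Structured subsets can behave quite differently, as Jacoby and Zamir \cite{JZ} found for block erasures.

The worst-case results known to us all use a dense random matrix. Chen, Goldsmith and Eldar \cite{CGE} determined, at high signal-to-noise ratio, the least possible information loss of a sampler that must serve every pattern of active frequency bands. They attained it with a Gaussian matrix, and pointed out that a deterministic search by numerical optimization is intractable. Jekel and Kunnawalkam Elayavalli \cite{JKE} proved that Haar conjugation makes matrices of small relative bandwidth nearly free, uniformly over all such matrices. Both proofs are union bounds and supply no example. We give deterministic counterparts of these results in Corollary \ref{Corollary:Sampling} and Theorem \ref{Theorem:Band}.

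Recent derandomizations in free probability address different questions. In \cite{WLZ} one is given a random matrix model and finds a good outcome of it. In \cite{GJKP} one computes the traffic distribution of certain deterministic matrices. Neither concerns diagonal matrices chosen by an adversary. As far as we know, no explicit sequence with the properties proved here was previously available.

Our method combines familiar ingredients. Freeness is tested by a bound on alternating traces that is uniform over matrices of trace zero, and Hadamard matrices are used to produce the bound. Both features are as in \cite{AF}, where the bound is on an expectation. Permutations without short relations are known to give freeness over the diagonal; see \cite{Nica,ACDGM} for random permutations. Expanders are known to make worst-case patterns look typical, as in the codes of \cite{AEL}. Our basic operator is a coined quantum walk \cite{AAKV} with the shape of a zig-zag product \cite{RVW}. The point is that this walk turns \emph{every} diagonal matrix of trace zero into a matrix with short range and almost no diagonal. Such matrices are free from a suitable permutation for reasons of girth alone.

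The results are stated in \S\ref{section:Formulation} and applied in \S\ref{section:Applications}. In \S\ref{section:Reduction} we give the construction and reduce Theorem \ref{Theorem:Sparse} to a finite estimate, which is proved in \S\ref{section:Estimate}. In \S\ref{section:Freeness} we pass from trace estimates to limit laws. In \S\ref{section:Fibers} we use operator coefficients to obtain the flat and banded versions. Finally, \S\ref{section:Conclusion} records what we have not proved.

\section{Formulation of the main results}\label{section:Formulation}

\subsection{Notation}
We write $\Mat_N$ for the complex $N$-by-$N$ matrices, $A(x,y)$ for the entries of $A$, and $\tr$ for the \emph{normalized} trace. The operator norm is $\norm{A}$, and $\norm{A}_2=(\tr A^*A)^{1/2}$. A \emph{contraction} is a matrix of operator norm at most $1$. For a set $I$ of indices, $P_I$ is the coordinate projection onto $I$. A matrix has \emph{bandwidth} at most $w$ if $A(x,y)=0$ whenever $|x-y|>w$. We call a matrix in $\Mat_b$ \emph{Hadamard} if it is unitary and all its entries have modulus $b^{-1/2}$.

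A sequence of matrices is \emph{explicit} if a deterministic algorithm computes the $N$-by-$N$ member in time polynomial in $N$ and in the number of digits required. The auxiliary functions $\omega(N)\geq 1$ and $w(N)$ below are assumed computable in time polynomial in $N$. For the terminology of free probability see \cite{VDN}.

\subsection{Uniformly free sequences}
Let $U_N\in\Mat_N$ be unitary, for $N$ in an infinite set of integers. We call the sequence \emph{uniformly free} if
\begin{equation}\label{equation:Haar}
\lim_{N\to\infty}\tr U_N^m=0\qquad\text{for every integer } m\neq0,
\end{equation}
and if, for every $\ell\geq1$ and all nonzero integers $m_1,\dots,m_\ell$,
\begin{equation}\label{equation:Uniform}
\lim_{N\to\infty}\ \sup_{D_1,\dots,D_\ell}\left|\tr\left(U_N^{m_1}D_1\cdots U_N^{m_\ell}D_\ell\right)\right|=0.
\end{equation}
The supremum is over all diagonal contractions of trace zero. The name is justified by the following routine fact, proved in \S\ref{section:Freeness}.

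\begin{Proposition}\label{Proposition:Free}
Let $(U_N)$ be uniformly free. Let $D_1^{(N)},\dots,D_r^{(N)}$ be diagonal matrices of bounded norm whose joint $*$-moments converge to those of $d_1,\dots,d_r$. Then the joint $*$-moments of $U_N,D_1^{(N)},\dots,D_r^{(N)}$ converge to those of $u,d_1,\dots,d_r$, where $u$ is a Haar unitary $*$-free from $\{d_1,\dots,d_r\}$.
\end{Proposition}

The diagonal matrices may depend on $U_N$ in any way. We now state the main theorem and two variants.

\begin{Theorem}\label{Theorem:Sparse}
Let $\omega(N)\to\infty$. There is an explicit uniformly free sequence $(U_N)_{N\geq1}$ of orthogonal matrices with rational entries, such that each row and column of $U_N$ has at most $\omega(N)$ nonzero entries.
\end{Theorem}

\begin{Theorem}\label{Theorem:Flat}
Let $\omega(N)\to\infty$. There is an explicit uniformly free sequence $(U_N)_{N\geq1}$ such that $|U_N(x,y)|^2\leq\omega(N)/N$ for all $x,y$.
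\end{Theorem}

\begin{Theorem}\label{Theorem:Band}
Let $w(N)=o(N)$. There is an explicit sequence $(U_N)_{N\geq1}$ of unitary matrices that satisfies \eqref{equation:Haar}, and satisfies \eqref{equation:Uniform} with the supremum extended to all contractions of trace zero and bandwidth at most $w(N)$.
\end{Theorem}

\subsection{Remarks on the theorems}

\subsubsection{} The usual structured matrices are not uniformly free. We have already seen this for the Fourier matrix. If $U$ is a circulant unitary and $D$ is the diagonal matrix with entries $e^{2\pi ix/N}$, then $DUD^*$ is also circulant and so commutes with $U$. Hence $\tr(UDUD^*U^{-1}DU^{-1}D^*)=1$.

\subsubsection{} The function $\omega$ in Theorem \ref{Theorem:Sparse} cannot be bounded. Suppose a unitary $U$ has at most $d$ nonzero entries per row. Let $E$ be diagonal with independent uniform signs, and let $E'$ be diagonal with the signs of the diagonal entries of $UEU^*$. By Khinchin's inequality, the expectation of $\tr(UEU^*E')$ is at least $(2d)^{-1/2}$. Centering $E$ and $E'$ changes this expectation by at most $N^{-1/2}$.

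\subsubsection{} The range $w=o(N)$ in Theorem \ref{Theorem:Band} is optimal. Let $(U_N)$ be uniformly free and let $P$ project onto the first $\lfloor\epsilon N\rfloor$ coordinates. The contraction $A=PU_N^*P$ has bandwidth at most $\epsilon N$. By Proposition \ref{Proposition:Free}, $\tr A\to0$, whereas $\tr(U_NA)\to\epsilon^2$.

\section{Application to submatrices, sampling and paving}\label{section:Applications}

\subsection{Wachter's law}
For $\alpha,\beta\in[0,1]$ let $\mu_{\alpha,\beta}$ be the law of $pqp$, where $p$ and $q$ are free projections of traces $\alpha$ and $\beta$. It is known \cite[\S3.6]{VDN} to be
$$(1-\min(\alpha,\beta))\,\delta_0+\max(\alpha+\beta-1,0)\,\delta_1+\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x(1-x)}\,\mathbf 1_{[x_-,x_+]}(x)\,dx,$$
where $x_\pm=\alpha+\beta-2\alpha\beta\pm2\sqrt{\alpha\beta(1-\alpha)(1-\beta)}$. Its moments are polynomials in $\alpha$ and $\beta$.

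Given a unitary $U\in\Mat_N$, let $\nu_{I,J}$ be the eigenvalue distribution of $P_IUP_JU^*P_I$. The nonzero eigenvalues of this matrix are the squares of the nonzero singular values of the submatrix of $U$ with rows $I$ and columns $J$. Put
$$\Delta(U)=\max_{I,J}\ W_1\!\left(\nu_{I,J},\,\mu_{|I|/N,\,|J|/N}\right),$$
where $W_1$ is the Wasserstein distance and the maximum is over all pairs of index sets.

\begin{Corollary}\label{Corollary:Wachter}
If $(U_N)$ is uniformly free, then $\Delta(U_N)\to0$. Moreover, if $A_N$ and $B_N$ are any real diagonal matrices of bounded norm with limiting distributions $\mu_A$ and $\mu_B$, then the eigenvalue distribution of $A_N+U_NB_NU_N^*$ tends to $\mu_A\boxplus\mu_B$.
\end{Corollary}
\proof Let $I_N,J_N$ attain the maximum. Every subsequence has a further subsequence along which $|I_N|/N\to\alpha$, $|J_N|/N\to\beta$, and $|I_N\cap J_N|/N$ converges. Along it, $P_{I_N}$ and $U_NP_{J_N}U_N^*$ are asymptotically free by Proposition \ref{Proposition:Free}. Thus both $\nu_{I_N,J_N}$ and $\mu_{|I_N|/N,|J_N|/N}$ tend to $\mu_{\alpha,\beta}$ in moments. On $[0,1]$ this implies convergence in $W_1$. The second statement follows in the same way, by passing to subsequences along which the joint moments of $A_N$ and $B_N$ converge. \qed

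\medskip
A rate of convergence is given in Proposition \ref{Proposition:Rate}.

\subsection{Universal sampling}
Fix $\alpha,\beta\in(0,1)$ and a signal-to-noise ratio $\sigma>0$. A \emph{sampler} is a matrix $Q$ with $N$ columns and $\lfloor\alpha N\rfloor$ orthonormal rows. For a set $J$ of $\lfloor\beta N\rfloor$ active bands, let $Q_J$ consist of the columns in $J$. In units of half the total bandwidth, the information loss of \cite{CGE} is
$$\Loss(Q,J)=\min(\alpha,\beta)\log(1+\sigma)-\frac1N\log\det(1+\sigma Q_JQ_J^*).$$
Let $h$ be the binary entropy function, let $a=\max(\alpha,\beta)$ and $a'=\min(\alpha,\beta)$, and put
$$L_*=h(a')-a\,h(a'/a)+a'\log(1+1/\sigma).$$
Chen, Goldsmith and Eldar \cite[Theorems 1--3]{CGE} prove two facts as $N\to\infty$. Every sampler has $\max_J\Loss(Q,J)\geq L_*-2\sigma^{-1/2}-o(1)$. The sampler obtained by orthonormalizing the rows of a Gaussian matrix has $\max_J\Loss(Q,J)\leq L_*+o(1)$, with probability tending to one.

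\begin{Corollary}\label{Corollary:Sampling}
Let $Q_N$ consist of the first $\lfloor\alpha N\rfloor$ rows of the matrix $U_N$ of Theorem \ref{Theorem:Sparse}. For every fixed $\beta$ and $\sigma$, uniformly in $J$,
$$\Loss(Q_N,J)\longrightarrow a'\log(1+\sigma)-\int\log(1+\sigma x)\,d\mu_{\alpha,\beta}(x)\ \leq\ L_*.$$
\end{Corollary}
\proof The limit follows from Corollary \ref{Corollary:Wachter}, since $\log(1+\sigma x)$ is Lipschitz on $[0,1]$. For a single $J$, the loss of the Gaussian sampler has the same limit in probability, by Wachter's theorem \cite{Wac}. So the limit is at most $L_*$. \qed

\medskip
Thus one explicit sparse sampler matches the Gaussian sampler at every signal-to-noise ratio, and is minimax up to $2\sigma^{-1/2}+o(1)$.

\subsection{Matrices that are hard to pave}
The quantity $2\sqrt{r-1}/r$ is the free-probability value for pavings into $r$ blocks; see \cite{PV}. Conference matrices are explicit examples in which some block must have norm at least about $r^{-1/2}$ \cite{CEKP}. Our construction forces the free value.

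\begin{Corollary}
There is an explicit sequence of real symmetric orthogonal matrices $S$ with zero diagonal and the following property. For each fixed $r\geq2$, every partition of the indices into $r$ classes has a class $I$ with $\norm{P_ISP_I}\geq2\sqrt{r-1}/r-o(1)$.
\end{Corollary}
\proof We use the uniformly free matrices $U_b\in\Mat_n$ of \S\ref{subsection:Standard}, with $b\geq16$. Their indices are pairs $(\gamma,j)$ with $1\leq j\leq b$. Let $J$ be the set of pairs with $j$ even, and put $S=U_b(2P_J-1)U_b^*$. This matrix has zero diagonal by Theorem \ref{Theorem:Estimate}(iii).

Some class contains a set $I'$ of size $\lceil n/r\rceil$. The right edge of the continuous part of $\mu_{1/r,1/2}$ is $\frac12+\sqrt{r-1}/r$. By Corollary \ref{Corollary:Wachter}, the matrix $P_{I'}SP_{I'}=2P_{I'}U_bP_JU_b^*P_{I'}-P_{I'}$ has an eigenvalue at least $2\sqrt{r-1}/r-o(1)$. Enlarging $I'$ to the whole class cannot decrease the norm. \qed

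\section{Reduction of Theorem \ref{Theorem:Sparse} to a finite estimate}\label{section:Reduction}

\subsection{The data}
Let $F$ be a free group. By a \emph{letter} we mean a basis element of $F$ or the inverse of one. Let $\pi:F\to\Gamma$ be a homomorphism to a finite group, and let $F$ act on $\Gamma$ by left multiplication through $\pi$. Choose a letter $c$ and $b\geq2$ distinct letters $t_1,\dots,t_b$, none equal to $c$ or $c^{-1}$. We assume the following for an integer $g\geq2$ and a number $\lambda$.
\begin{enumerate}
\item[(G)] No nontrivial element of $F$ of length at most $g$ lies in the kernel of $\pi$.
\item[(E)] The operator taking $f$ to $\gamma\mapsto\frac1b\sum_{j}f(t_j^{-1}\gamma)$ has norm at most $\lambda$ on the functions of mean zero in $\ell^2(\Gamma)$.
\end{enumerate}
Finally, let $H\in\Mat_b$ be Hadamard.

\subsection{The matrix}
Put $\Omega=\Gamma\times\{1,\dots,b\}$ and $n=|\Omega|$. Let $\widehat H=1\otimes H$ act on $\CC^\Omega=\CC^\Gamma\otimes\CC^b$. Define permutation matrices $T$ and $R$ by
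$$Te_{(\gamma,j)}=e_{(t_j\gamma,j)},\qquad Re_{(\gamma,j)}=e_{(c_j\gamma,j)},\qquad\text{where } c_j=c\,t_j\,c\,t_j^{-1}c^{-1}.$$
Our matrix is
\begin{equation}\label{equation:U}
U=W^*RW,\qquad W=\widehat H\,T\,\widehat H.
\end{equation}
It has at most $b^4$ nonzero entries in each row and column. If $H$ is real, then $U$ is orthogonal and its entries are integer multiples of $b^{-2}$.

\subsection{Operator coefficients}
Let $M$ be a unital $C^*$-algebra with a tracial state $\tau$, and write $\norm{a}_2=\tau(a^*a)^{1/2}$. The algebra $\Mat_\Omega(M)$ carries the tracial state $\tr A=\frac1n\sum_x\tau(A(x,x))$, and it contains the scalar matrices. For a diagonal $D\in\Mat_\Omega(M)$ we abbreviate $D(x,x)$ to $D(x)$ and put
$$\overline D=\frac1n\sum_{x\in\Omega}D(x)\in M.$$
When $M=\CC$ this is just $\tr D$.

\begin{Theorem}\label{Theorem:Estimate}
Assume \textup{(G)} and \textup{(E)}, and let $U$ be given by \eqref{equation:U}.
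\begin{enumerate}
\item[(i)] Let $m_1,\dots,m_\ell$ be nonzero integers with $\sum_k|m_k|+6\ell\leq g$. For every $(M,\tau)$ and all diagonal contractions $D_1,\dots,D_\ell\in\Mat_\Omega(M)$,
$$\left|\tr\left(U^{m_1}D_1\cdots U^{m_\ell}D_\ell\right)\right|\leq2^\ell\left(\lambda+\max_k\norm{\overline{D_k}}_2\right).$$
\item[(ii)] If $0<|m|\leq g-6$, then $U^m$ has zero diagonal.
\item[(iii)] If $g\geq14$ and $D$ is a scalar diagonal matrix with $\sum_jD(\gamma,j)=0$ for every $\gamma$, then $UDU^*$ has zero diagonal.
\end{enumerate}
\end{Theorem}

The bound in (i) does not depend on $M$, which may be infinite-dimensional. This is what will give Theorems \ref{Theorem:Flat} and \ref{Theorem:Band}.

\subsection{Explicit data}\label{subsection:Standard}
We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. Let $p\equiv1\pmod4$ and $q\equiv1\pmod{4p}$ be primes, so that $p$ is a square modulo $q$. Put $\Gamma=\mathrm{PSL}_2(\mathbb F_q)$, a group of order $q(q^2-1)/2$. These authors give an explicit homomorphism from the free group of rank $(p+1)/2$ to $\Gamma$ with two properties:
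\begin{itemize}
\item no nontrivial element of length less than $2\log_pq$ lies in its kernel;
\item the sum of the translations by the $p+1$ letters has norm at most $2\sqrt p$ on functions of mean zero.
\end{itemize}
For $2\leq b\leq p-1$ we may therefore choose $c,t_1,\dots,t_b$ as above. Then (G) holds for every integer $g<2\log_pq$, and (E) holds with
\begin{equation}\label{equation:Lambda}
\lambda=\frac{2\sqrt p+(p+1-b)}{b}.
\end{equation}

Now let $b\geq4$ be a power of $2$, and let $H$ be the normalized Walsh--Hadamard matrix. Let $p=p(b)$ be the least prime congruent to $1$ modulo $4$ that exceeds $b$. By the prime number theorem for progressions, $p(b)/b\to1$. Hence the number \eqref{equation:Lambda}, which we now call $\lambda_b$, tends to $0$ as $b\to\infty$.

Call a prime $q$ \emph{admissible} for $b$ if $q\equiv1\pmod{4p}$ and $q\geq p^b$. Then (G) holds with $g=b$. We write $U_{b,q}$ for the resulting orthogonal matrix, and $U_b$ for the one with the least admissible $q$. By Theorem \ref{Theorem:Estimate}(i) and (ii), the sequence $(U_b)$ is uniformly free.

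\subsection{Padding}\label{subsection:Padding}
Suppose $U_N=V\oplus V'$, where $V'$ is a unitary of size at most $\epsilon N$ and $\epsilon\leq\frac12$. Let $A_k=A_k'\oplus A_k''$ be contractions of trace zero that respect this decomposition. Then $|\tr A_k'|\leq2\epsilon$, and
\begin{equation}\label{equation:Padding}
\left|\tr\left(U_N^{m_1}A_1\cdots U_N^{m_\ell}A_\ell\right)\right|\leq\left|\tr\left(V^{m_1}A_1'\cdots V^{m_\ell}A_\ell'\right)\right|+\epsilon.
\end{equation}
Likewise $|\tr U_N^m|\leq|\tr V^m|+\epsilon$.

\subsection{Derivation of Theorem \ref{Theorem:Sparse}}
Given $N$, consider the pairs $(b,q)$ with $q$ admissible for $b$, with $b^4\leq\omega(N)$, and with
$$(1-1/b)N\leq n\leq N,\qquad\text{where } n=bq(q^2-1)/2.$$
These pairs can be listed in time polynomial in $N$. Take the first one with the largest $b$ and put $U_N=U_{b,q}\oplus1_{N-n}$. If there is no such pair, put $U_N=1$.

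For fixed $b$, the ratio of consecutive admissible primes tends to $1$. So that $b$ occurs in the list for all large $N$, and the chosen $b$ tends to infinity. By \S\ref{subsection:Padding} and Theorem \ref{Theorem:Estimate}, for large $N$ the supremum in \eqref{equation:Uniform} is at most $2^\ell(\lambda_b+2/b)+1/b$, and $|\tr U_N^m|\leq1/b$. \qed

\section{Proof of Theorem \ref{Theorem:Estimate}}\label{section:Estimate}

\subsection{Hopping matrices}
Call $Z\in\Mat_\Omega(M)$ a \emph{hopping matrix} if $Z((\gamma,j),(\gamma',j'))$ vanishes except in the following two cases:
\begin{enumerate}
\item[(a)] $\gamma=\gamma'$ and $j\neq j'$;
\item[(b)] $\gamma=t_it_{i'}^{-1}\gamma'$ for some $i\neq i'$.
\end{enumerate}
Since $g\geq2$, a hopping matrix has zero diagonal.

\begin{Lemma}\label{Lemma:Walk}
Let $D\in\Mat_\Omega(M)$ be diagonal, and put $d(\gamma)=\frac1b\sum_jD(\gamma,j)$. Then $WDW^*=K+Z$, where $Z$ is a hopping matrix and $K$ is the diagonal matrix
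\begin{equation}\label{equation:K}
K(\gamma,j)=\frac1b\sum_{i=1}^bd(t_i^{-1}\gamma).
\end{equation}
If $\norm D\leq1$, then $\norm Z\leq2$ and $\norm K_2\leq\lambda+\norm{\overline D}_2$.
\end{Lemma}
\proof The matrix $\widehat HD\widehat H^*$ is block diagonal, with one block for each $\gamma$. All entries of $H$ have squared modulus $1/b$, so every diagonal entry of the block at $\gamma$ equals $d(\gamma)$. Thus $\widehat HD\widehat H^*=D'+X$, where $D'$ is diagonal with $D'(\gamma,i)=d(\gamma)$, and $X$ is supported on the positions $((\gamma,i),(\gamma,i'))$ with $i\neq i'$.

The matrix $TXT^*$ is supported on the positions $((t_i\gamma,i),(t_{i'}\gamma,i'))$ with $i\neq i'$. Conjugation by $\widehat H$ does not affect the $\Gamma$-coordinates. So $\widehat HTXT^*\widehat H^*$ is supported on positions of type (b).

The matrix $TD'T^*$ is diagonal, with entry $d(t_i^{-1}\gamma)$ at $(\gamma,i)$. By the first paragraph, its conjugate by $\widehat H$ is $K$ plus a matrix supported on positions of type (a). This proves the decomposition.

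Suppose $\norm D\leq1$. Then $\norm K\leq1$ by \eqref{equation:K}, so $\norm Z\leq2$. The function $d-\overline D$ has mean zero, and the mean square of $\norm{d(\gamma)-\overline D}_2$ is at most $1$. Hypothesis (E) extends to functions with values in a Hilbert space, by applying it in each coordinate. Using the Hilbert space $L^2(M,\tau)$ we get $\norm{K-1\otimes\overline D}_2\leq\lambda$. \qed

\begin{Lemma}\label{Lemma:Girth}
Let $Z_1,\dots,Z_\ell$ be hopping matrices, and let $m_1,\dots,m_\ell$ be nonzero integers with $\sum_k|m_k|+6\ell\leq g$. Then
$$\tr\left(R^{m_1}Z_1\cdots R^{m_\ell}Z_\ell\right)=0.$$
\end{Lemma}
\proof Expand the trace as a sum over closed paths in $\Omega$, and suppose some term is nonzero. Let $j_k$ be the second coordinate of the path during the step $R^{m_k}$, and put $j_{\ell+1}=j_1$. Following the first coordinate around the path shows that
$$c_{j_1}^{m_1}z_1\,c_{j_2}^{m_2}z_2\cdots c_{j_\ell}^{m_\ell}z_\ell\in\ker\pi.$$
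Here, for each $k$, either $z_k=1$ and $j_k\neq j_{k+1}$, or $z_k=t_it_{i'}^{-1}$ with $i\neq i'$. We have $c_j^m=c\,t_j\,c^m\,t_j^{-1}c^{-1}$. So the displayed element is conjugate in $F$ to
$$v=c^{m_1}v_1\,c^{m_2}v_2\cdots c^{m_\ell}v_\ell,\qquad v_k=t_{j_k}^{-1}\,c^{-1}z_k\,c\,t_{j_{k+1}}.$$

If $z_k=1$, then $v_k=t_{j_k}^{-1}t_{j_{k+1}}$, which is reduced because $j_k\neq j_{k+1}$. Otherwise $v_k$ is a reduced word of length $6$ as written. In both cases $v_k$ is nonempty, and its first and last letters differ from $c^{\pm1}$. Hence nothing cancels in $v$. So $v$ is a nontrivial element of $\ker\pi$ of length at most $\sum_k|m_k|+6\ell$, contrary to (G). \qed

\subsection{Completion of the proof}
For (i), put $B_k=WD_kW^*=K_k+Z_k$ as in Lemma \ref{Lemma:Walk}. The trace to be estimated equals $\tr(R^{m_1}B_1\cdots R^{m_\ell}B_\ell)$. Replace $B_1,B_2,\dots,B_\ell$ by $Z_1,Z_2,\dots,Z_\ell$, one at a time. The $k$th replacement changes the trace by
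$$\tr\left(R^{m_1}Z_1\cdots R^{m_{k-1}}Z_{k-1}\,R^{m_k}K_k\,R^{m_{k+1}}B_{k+1}\cdots R^{m_\ell}B_\ell\right).$$
By the Cauchy--Schwarz inequality this has modulus at most $2^{k-1}\norm{K_k}_2$. After the last replacement the trace is zero, by Lemma \ref{Lemma:Girth}. Summing over $k$ proves (i).

For (ii) and (iii), fix $x\in\Omega$ and write $WP_{\{x\}}W^*=K+Z$ as in Lemma \ref{Lemma:Walk}. Then
$$\tfrac1nU^m(x,x)=\tr(R^mK)+\tr(R^mZ).$$
The element $c_j^m$ is nontrivial of length $|m|+4$, so $R^m$ has zero diagonal by (G) and the first term vanishes. The second vanishes by Lemma \ref{Lemma:Girth}. This proves (ii).

Under the hypothesis of (iii) we have $d=0$, so $Z'=WDW^*$ is a hopping matrix. Now
$$\tfrac1n(UDU^*)(x,x)=\tr(Z'\,R^{-1}KR)+\tr(RZ'R^{-1}Z).$$
The first term vanishes because $R^{-1}KR$ is diagonal. The second vanishes by Lemma \ref{Lemma:Girth}. \qed

\section{From trace estimates to limit laws}\label{section:Freeness}

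\subsection{Proof of Proposition \ref{Proposition:Free}}
By compactness, it is enough to identify the limit along any subsequence on which all joint $*$-moments converge. Let $\phi$ be such a limit; it is tracial. We must show that $\phi(w)=0$ whenever $w$ is a product whose factors are, alternately, nonzero powers of $u$ and polynomials $f$ in the $d_i,d_i^*$ with $\phi(f)=0$. We induct on the number of factors.

For one factor, use \eqref{equation:Haar} or the assumption on $f$. For an even number of factors, rotate $w$ so that it begins with a power of $u$. Each matrix representing a factor $f$ is diagonal, has bounded norm, and has trace $o(1)$. After centering and rescaling these matrices, \eqref{equation:Uniform} gives $\phi(w)=0$.

For an odd number of factors, at least three, move the last factor to the front and merge it with the first. The merged factor is a linear combination of $1$ and a factor of the same kind. Thus $\phi(w)$ is a linear combination of values of $\phi$ on shorter alternating products, and these vanish. \qed

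\begin{Proposition}\label{Proposition:Rate}
There is an absolute constant $C$ such that the matrix \eqref{equation:U} satisfies $\Delta(U)\leq C/L+C^L\lambda$ for every integer $L$ with $1\leq L\leq g/14$.
\end{Proposition}
\proof Fix $I,J$ and put $\alpha=|I|/n$ and $\beta=|J|/n$. Let $P=P_I$, $Q=UP_JU^*$, $x=P-\alpha$ and $y=Q-\beta$. Consider the alternating words in $x$ and $y$ of length at most $2L$. Those of length one have trace zero. Those of positive even length have trace of modulus at most $4^L\lambda$, by Theorem \ref{Theorem:Estimate}(i). The same bound follows by induction for odd lengths. Indeed,
$$\tr(xwx)=(1-2\alpha)\tr(wx)+\alpha(1-\alpha)\tr w,\qquad|1-2\alpha|+\alpha(1-\alpha)\leq1,$$
and similarly for $y$.

For $k\leq L$, expand $(PQ)^k$ in alternating words, using $P=x+\alpha$, $xP=(1-\alpha)(x+\alpha)$ and the analogous identities for $Q$. Each multiplication by $P$ or $Q$ at most doubles the sum of the moduli of the coefficients. The same expansion is valid for free projections, so the coefficient of the empty word is the $k$th moment of $\mu_{\alpha,\beta}$. Hence the $k$th moments of $\nu_{I,J}$ and $\mu_{\alpha,\beta}$ differ by at most $16^L\lambda$.

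By Jackson's theorem, a $1$-Lipschitz function on $[0,1]$ vanishing at $0$ is uniformly within $O(1/L)$ of a polynomial of degree $L$. That polynomial is bounded on $[0,1]$ by an absolute constant, so the moduli of its coefficients sum to $e^{O(L)}$. The proposition follows. \qed

\subsection{Two choices of parameters}
For any fixed tolerance $\epsilon$, fixing $b$ large and letting $q\to\infty$ gives $\Delta(U_{b,q})\leq\epsilon$. These matrices have $O_\epsilon(1)$ nonzero entries per row and can be applied in linear time.

Alternatively, take $b=p-1$ and let $H$ be the Fourier matrix, so that $\lambda=O(p^{-1/2})$. Let $q$ be the least prime congruent to $1$ modulo $4p\cdot2^{\lceil(\log p)^2\rceil}$. By Linnik's theorem $\log q\asymp(\log p)^2$, so we may take $g\asymp\log p\asymp\sqrt{\log n}$. With $L$ a small multiple of $\log p$ we obtain $\Delta(U)=O(1/\sqrt{\log n})$.

\section{Flat matrices and band matrices}\label{section:Fibers}

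\subsection{The common mechanism}
Let $U=U_b\in\Mat_n$ be as in \S\ref{subsection:Standard}. Given unitaries $G_x\in\Mat_t$ for $x\in\Omega$, put
$$G=\bigoplus_{x\in\Omega}G_x,\qquad V=G^*(U\otimes1_t)G\in\Mat_{nt}.$$
Then $\tr V^m=\tr U^m$, which is zero for $0<|m|\leq b-6$. If $A=\bigoplus_xA_x$ with $A_x\in\Mat_t$, then $GAG^*$ is a diagonal matrix over $M=\Mat_t$. Put
$$\eta(A)=\Big\Vert\frac1n\sum_{x}G_xA_xG_x^*\Big\Vert_2.$$
For contractions $A_1,\dots,A_\ell$ of this block form and $\sum_k|m_k|+6\ell\leq b$, Theorem \ref{Theorem:Estimate}(i) gives
\begin{equation}\label{equation:Fiber}
\left|\tr\left(V^{m_1}A_1\cdots V^{m_\ell}A_\ell\right)\right|\leq2^\ell\left(\lambda_b+\max_k\eta(A_k)\right).
\end{equation}
So we need only choose the $G_x$ to make $\eta$ small. This is a second-moment problem.

Call unitaries $B,B'\in\Mat_k$ \emph{unbiased} if $B^*B'$ is Hadamard. When $k$ is a prime power there are $k+1$ explicit pairwise unbiased unitaries \cite{WF}. Suppose $B,B'$ are unbiased, and let $E=\bigoplus_{\xi=1}^kE_\xi$ and $E'=\bigoplus_{\xi=1}^kE'_\xi$ have blocks in $\Mat_s$, with $\sum_\xi E_\xi=0$. Then
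\begin{equation}\label{equation:Unbiased}
\tr\big((B\otimes1)E(B\otimes1)^*\,(B'\otimes1)E'^*(B'\otimes1)^*\big)=\frac1{k^2}\sum_{\xi,\xi'}\tr(E_\xi E'^*_{\xi'})=0.
\end{equation}

\subsection{Proof of Theorem \ref{Theorem:Flat}}
Let $t\geq n$ be prime, and let the $G_x$ be pairwise unbiased. The $(x,y)$ block of $V$ is $U(x,y)\,G_x^*G_y$. It vanishes for $x=y$ by Theorem \ref{Theorem:Estimate}(ii), once $b\geq8$. So every entry of $V$ has modulus at most $t^{-1/2}$.

Let $A$ be a diagonal contraction. By \eqref{equation:Unbiased} with $s=1$, the matrices $G_x(A_x-\tr A_x)G_x^*$ are pairwise orthogonal. Each has $2$-norm at most $1$. Hence
\begin{equation}\label{equation:EtaFlat}
\eta(A)\leq|\tr A|+n^{-1/2}.
\end{equation}

Given $N$, choose the largest $b\geq8$ for which $2n\leq\omega(N)$ and there is a prime $t\geq n$ with
$$(1-2/n)N\leq nt\leq(1-1/n)N.$$
By the prime number theorem, each fixed $b$ qualifies for all large $N$, so $b\to\infty$. Let $U_N$ be the direct sum of $V$ and the Fourier matrix of size $N-nt\geq N/n$. If no $b$ qualifies, let $U_N$ be the Fourier matrix. All entries have squared modulus at most $\omega(N)/N$. Uniform freeness follows from \eqref{equation:Fiber}, \eqref{equation:EtaFlat} and \S\ref{subsection:Padding} with $\epsilon=2/n$. \qed

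\subsection{Proof of Theorem \ref{Theorem:Band}}
We use the quantum Margulis expander of Gross and Eisert \cite{GE}. For each odd $s$ it provides explicit unitaries $X_1,\dots,X_8\in\Mat_s$ such that the map $\Phi(Y)=\frac18\sum_aX_aYX_a^*$ satisfies $\norm{\Phi(Y)}_2\leq\theta\norm Y_2$ whenever $\tr Y=0$. Here $\theta<1$ is an absolute constant.

For $a\in\{1,\dots,8\}^b$ let $X_a=X_{a_1}\cdots X_{a_b}$. Put $k=8^{b|\Gamma|}$ and $t=ks$. Index the coordinates of $\CC^k$ by the functions $\xi:\Gamma\to\{1,\dots,8\}^b$. Let $B_1,\dots,B_b\in\Mat_k$ be pairwise unbiased, and define
$$C_\gamma=\bigoplus_\xi X_{\xi(\gamma)},\qquad G_{(\gamma,j)}=C_\gamma\,(B_j\otimes1_s).$$

Let $A\in\Mat_{nt}$ be a contraction that is block diagonal with blocks of size $s$. We claim that
\begin{equation}\label{equation:EtaBand}
\eta(A)\leq|\tr A|+b^{-1/2}+|\Gamma|^{-1/2}+\theta^b.
\end{equation}
Let $Y_x\in\Mat_s$ be the average of the $k$ blocks of $A_x$, and let $Y_\gamma=\frac1b\sum_jY_{(\gamma,j)}$. Fix $\gamma$. By \eqref{equation:Unbiased}, the $b$ matrices $G_x(A_x-1\otimes Y_x)G_x^*$ with $x=(\gamma,j)$ are pairwise orthogonal. Each has $2$-norm at most $1$. Therefore
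$$\Big\Vert\frac1b\sum_{j}G_{(\gamma,j)}A_{(\gamma,j)}G_{(\gamma,j)}^*-C_\gamma(1\otimes Y_\gamma)C_\gamma^*\Big\Vert_2\leq b^{-1/2}.$$
Put $Y_\gamma^\circ=Y_\gamma-\tr Y_\gamma$ and $E_\gamma=C_\gamma(1\otimes Y_\gamma^\circ)C_\gamma^*$, so that $\norm{E_\gamma}_2\leq1$. For $\gamma\neq\gamma'$ and uniformly chosen $\xi$, the values $\xi(\gamma)$ and $\xi(\gamma')$ are independent and uniform. Hence
$$|\tr(E_\gamma E_{\gamma'}^*)|=\left|\tr\left(\Phi^b(Y_\gamma^\circ)\,\Phi^b(Y_{\gamma'}^\circ)^*\right)\right|\leq\theta^{2b}.$$
So the average of the $E_\gamma$ has $2$-norm at most $|\Gamma|^{-1/2}+\theta^b$. The average of the numbers $\tr Y_\gamma$ is $\tr A$. This proves \eqref{equation:EtaBand}.

Given $N$, choose the largest $b$ for which there is an odd $s$ with
$$s\geq b\,w(N),\qquad(1-1/b)N\leq nks\leq N.$$
For fixed $b$ the product $nk$ is fixed and $w(N)=o(N)$, so that $b$ qualifies for all large $N$. Thus $b\to\infty$. Put $U_N=V\oplus1_{N-nks}$, or $U_N=1$ if no $b$ qualifies. Then \eqref{equation:Haar} holds by \S\ref{subsection:Padding}.

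Let $A\in\Mat_N$ be a contraction of trace zero and bandwidth at most $w=w(N)$. Cut the indices into $nk$ consecutive intervals of length $s$ and one remaining interval. Let $\widetilde A$ be the block diagonal part of $A$ for this partition. It is again a contraction of trace zero. The difference $A-\widetilde A$ has norm at most $2$ and at most $2wnk\leq2N/b$ nonzero rows, so $\norm{A-\widetilde A}_2\leq2\sqrt{2/b}$.

Replacing each of the $\ell$ band matrices in \eqref{equation:Uniform} by its block diagonal part therefore changes the trace by at most $2\ell\sqrt{2/b}$. The resulting trace tends to zero uniformly, by \eqref{equation:Padding}, \eqref{equation:Fiber} and \eqref{equation:EtaBand}. \qed

\section{Concluding remarks}\label{section:Conclusion}

Our estimates concern traces. They control all but $o(N)$ of the singular values of a submatrix and say nothing about the remaining ones. For the sparse matrices such exceptions do occur: if $I$ contains the support of a column in $J$, then the submatrix has a singular value equal to $1$. In particular, nothing here improves on known explicit restricted isometries, for which see \cite{KM}.

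Theorem \ref{Theorem:Flat} comes within an arbitrarily slowly growing factor of flatness, but its proof relies on many blocks being zero. We do not know an explicit uniformly free sequence of Hadamard matrices. Nor do we know an explicit sequence of equiangular tight frames all of whose large subframes obey Wachter's law.

In Theorem \ref{Theorem:Band} the matrices depend on the function $w$. A typical sequence of Haar matrices serves every $w=o(N)$ at once, which is how \cite{JKE} obtains the freeness of approximate commutants. An explicit sequence with that stronger property remains to be found.

\begin{thebibliography}{99}

\bibitem{AAKV} D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, \emph{Quantum walks on graphs}, Proc. 33rd STOC (2001), 50--59.

\bibitem{AEL} N. Alon, J. Edmonds and M. Luby, \emph{Linear time erasure codes with nearly optimal recovery}, Proc. 36th FOCS (1995), 512--519.

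\bibitem{AF} G. W. Anderson and B. Farrell, \emph{Asymptotically liberating sequences of random unitary matrices}, Adv. Math. 255 (2014), 381--413.

\bibitem{ACDGM} B. Au, G. C\'ebron, A. Dahlqvist, F. Gabriel and C. Male, \emph{Freeness over the diagonal for large random matrices}, Ann. Probab. 49 (2021), 157--179.

\bibitem{CEKP} P. Casazza, D. Edidin, D. Kalra and V. Paulsen, \emph{Projections and the Kadison--Singer problem}, Oper. Matrices 1 (2007), 391--408.

\bibitem{CGE} Y. Chen, A. J. Goldsmith and Y. C. Eldar, \emph{On the minimax capacity loss under sub-Nyquist universal sampling}, IEEE Trans. Inform. Theory 63 (2017), 3348--3367.

\bibitem{Col} B. Collins, \emph{Product of random projections, Jacobi ensembles and universality problems arising from free probability}, Probab. Theory Related Fields 133 (2005), 315--344.

\bibitem{Far} B. Farrell, \emph{Limiting empirical singular value distribution of restrictions of discrete Fourier transform matrices}, J. Fourier Anal. Appl. 17 (2011), 733--753.

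\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky and L. Pesenti, \emph{Universality of first-order methods on random and deterministic matrices}, arXiv:2604.11729.

\bibitem{GE} D. Gross and J. Eisert, \emph{Quantum Margulis expanders}, Quantum Inf. Comput. 8 (2008), 722--733.

\bibitem{HZG} M. Haikin, R. Zamir and M. Gavish, \emph{Random subsets of structured deterministic frames have MANOVA spectra}, Proc. Natl. Acad. Sci. USA 114 (2017), E5024--E5033.

\bibitem{JZ} I. Jacoby and R. Zamir, \emph{Frame codes for the block-erasure channel}, arXiv:2405.01172.

\bibitem{JKE} D. Jekel and S. Kunnawalkam Elayavalli, \emph{Upgraded free independence phenomena for random unitaries}, arXiv:2404.17114.

\bibitem{KM} C. K\"ummerle and D. G. Mixon, \emph{Explicit restricted isometries with $k=m^{2/3-o(1)}$}, arXiv:2611.14475.

\bibitem{Kun} D. Kunisky, \emph{Generic MANOVA limit theorems for products of projections}, arXiv:2301.09543.

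\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica 8 (1988), 261--277.

\bibitem{MMP} M. Magsino, D. G. Mixon and H. Parshall, \emph{Kesten--McKay law for random subensembles of Paley equiangular tight frames}, Constr. Approx. 53 (2021), 381--402.

\bibitem{Nica} A. Nica, \emph{Asymptotically free families of random unitaries in symmetric groups}, Pacific J. Math. 157 (1993), 295--310.

\bibitem{PV} S. Popa and S. Vaes, \emph{On the optimal paving over MASAs in von Neumann algebras}, Proc. Steklov Inst. Math. 290 (2015), 166--173.

\bibitem{RVW} O. Reingold, S. Vadhan and A. Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002), 157--187.

\bibitem{TCSV} A. M. Tulino, G. Caire, S. Shamai and S. Verd\'u, \emph{Capacity of channels with frequency-selective and time-selective fading}, IEEE Trans. Inform. Theory 56 (2010), 1187--1215.

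\bibitem{Voi} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991), 201--220.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem{Wac} K. W. Wachter, \emph{The limiting empirical measure of multiple discriminant ratios}, Ann. Statist. 8 (1980), 937--957.

\bibitem{WLZ} R. Wang, L. C. Lau and H. Zhou, \emph{Derandomizing matrix concentration inequalities from free probability}, arXiv:2601.08111.

\bibitem{WF} W. K. Wootters and B. D. Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics 191 (1989), 363--381.

\end{thebibliography}

\end{document}
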